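# Monads of quantitative varieties: a classification by depth, and when the endofunctor suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek, Dostál and Velebil proved that varieties of ultrametric algebras correspond to strongly finitary monads. For metric spaces this is now known to fail. We give a correspondence valid for a general triangle inequality and for all regular bounds on arities and on the number of hypotheses in an equation. It uses an ordinal invariant of a monad, its *depth*. Strongly finitary monads have depth 1, and metric varieties realize exactly the depths $1,2,\dots,\omega$. We then determine all cases in which the monads of varieties can be recognized from their underlying endofunctors. For metric varieties and for $\omega$-basic metric varieties, no property of the endofunctor can do this. In particular, we answer a question of Adámek negatively.

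## 1. Introduction

A *quantitative algebra* [MPP16, MPP17] is an extended metric space with operations that are nonexpanding for the supremum metric. Let $\lambda$ be an infinite regular cardinal. Let $\kappa$ be a positive integer or an infinite regular cardinal. A *$(\lambda,\kappa)$-variety* has operations of arity $<\lambda$ and is presented by a set of equations
$$\{x_j=_{\delta_j}y_j\}_{j\in J}\ \vdash\ s=_\varepsilon t,\qquad |J|<\kappa .$$
Here $x_j,y_j$ are variables, $s,t$ are terms, and $=_\varepsilon$ means "at distance at most $\varepsilon$". A monad is *$(\lambda,\kappa)$-basic* if it is isomorphic to the free-algebra monad of such a variety. The finitary varieties of [ADV] are the case $(\aleph_0,1)$. The $\omega$-basic varieties are the case $(\aleph_0,\aleph_0)$.

### Previously known results

* The main theorem of [ADV] says that the $(\aleph_0,1)$-basic monads on the category $\mathbf{UMet}$ of ultrametric spaces are the strongly finitary ones. It is also stated for the category $\mathbf{Met}$ of metric spaces, assuming that strongly finitary functors compose.
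* On $\mathbf{Met}$ both that assumption and the conclusion are false. Counterexamples are due to Adámek [A26] and, independently, Mardare, Ghani and Rischel [MGR, Example 8.3].
* Adámek [A26] characterizes the $(\aleph_0,1)$-basic monads on $\mathbf{Met}$ as the weighted colimits of strongly finitary monads. The nervous monads of Bourke and Garner [BG] give a general monad–theory correspondence through a condition on the category of algebras.
* For uncountable $\lambda$, the $(\lambda,\lambda)$-basic monads are the enriched $\lambda$-accessible monads preserving surjections [A22, ADV, R24].
* On $\mathbf{UMet}$, the $\omega$-basic monads are the enriched monads preserving surjections and directed colimits of split monomorphisms [A22]. Characterizing them on $\mathbf{Met}$ is an open problem in [ADV, §8]. The introduction of [A26] asks whether the ultrametric characterization holds on $\mathbf{Met}$ or on the category $\mathbf{CMet}$ of complete spaces.

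### New results

We work in the category $\mathbf{Met}_\oplus$ of spaces satisfying $d(x,z)\le d(x,y)\oplus d(y,z)$. Here $\oplus$ is any continuous, monotone, commutative and associative operation on $[0,\infty]$ with unit $0$. Thus $+$ gives $\mathbf{Met}$ and $\max$ gives $\mathbf{UMet}$.

An endofunctor $F$ is *$\lambda$-ary* if every element of every $FX$ has the form $Ff(w)$, where $n<\lambda$ is discrete, $w\in Fn$ and $f\colon n\to X$. In §3 we attach to a $\lambda$-ary monad $T$ a decreasing sequence of pseudometrics $p_1\ge p_2\ge\cdots$, defined from $(T,\eta,\mu)$ without reference to a presentation. The *depth* of $T$ is the first stage, if there is one, at which this sequence gives the metric of $TX$ for every $X$.

**Theorem A.** *An enriched monad on $\mathbf{Met}_\oplus$ is $(\lambda,\kappa)$-basic if and only if it is $\lambda$-ary and has a depth. That depth is at most*
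$$\theta=\begin{cases}\omega&\text{if }(\lambda,\kappa)=(\aleph_0,1),\\ \max(\lambda,\kappa,\aleph_1)&\text{otherwise.}\end{cases}$$
*Hence $(\lambda,\kappa)$-varieties with concrete functors are dually equivalent to $\lambda$-ary monads of depth at most $\theta$. For $\kappa=1$, the monads of depth $1$ are the strongly $\lambda$-accessible ones.*

Call the class of $(\lambda,\kappa)$-basic monads *functorial* if membership depends only on the isomorphism type of the underlying endofunctor. Any characterization by preservation of colimits, preservation of a class of maps, or a Kan extension property of the endofunctor makes the class functorial.

**Theorem B.** *The class of $(\lambda,\kappa)$-basic monads on $\mathbf{Met}_\oplus$ is functorial in exactly these cases:*

1. $\kappa\ge\max(\lambda,\aleph_1)$;
2. $\oplus=\max$ *and* $\kappa=1$;
3. $\oplus=\max$ *and* $\kappa=\lambda=\aleph_0$.

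*In these cases every basic monad has depth $1$. In every other case there are two monads with the same endofunctor and the same unit, exactly one of which is basic. Such a pair also exists for $\omega$-basic monads on $\mathbf{CMet}$.*

**Theorem C.** *On $\mathbf{Met}$:*

1. *The depths of $(\aleph_0,1)$-basic monads are exactly $1,2,3,\dots,\omega$.*
2. *Some $\omega$-basic monad has depth exactly $\omega_1$.*
3. *The monad of the single ordinary equation $x\cdot x=0$ is not strongly finitary.*

Theorem A and case 2 of Theorem B contain the main theorem of [ADV]. Theorem B shows that, for $\oplus\ne\max$, that theorem cannot be repaired by replacing strong finitarity with any other condition on the endofunctor. It also answers Adámek's question negatively, on both $\mathbf{Met}$ and $\mathbf{CMet}$. Theorem A characterizes the $\omega$-basic monads, and Theorems B and C show that neither its use of $\mu$ nor its bound $\omega_1$ can be avoided.

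The sequence $(p_\alpha)$ follows the pattern of Kelly's transfinite constructions [K] and of the deduction rules in [MPP16]. The proof of Theorem A is a free-algebra argument of a familiar kind. The three positive cases of Theorem B are essentially the known results above, and we include short proofs. The principal new results are the converse in Theorem B and the lower bounds in Theorem C.

## 2. Setting

"Metric" and "pseudometric" refer to $\oplus$, and distance $\infty$ is allowed. Note that $a\oplus b\ge\max(a,b)$. The category $\mathbf{Met}_\oplus$ is monoidal closed. Its tensor product combines distances by $\oplus$, and its hom-spaces have the supremum metric. All endofunctors and monads are enriched, that is, $d(Ff,Fg)\le d(f,g)$.

Sets are regarded as discrete spaces, with all nonzero distances $\infty$. We write $|X|$ for the underlying set of $X$ and $i_X\colon|X|\to X$ for the identity function. Distinct summands of a coproduct are at distance $\infty$. The *components* of a space are the classes of the equivalence relation generated by $d(x,y)<\infty$.

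Suppose some pairs in a set are declared to be *steps*, each with a cost. The pseudometric they *generate* is the greatest one that is bounded on every step by its cost. It is the infimum of the $\oplus$-sums of costs along finite chains of steps, taken in either direction.

The infimum of a decreasing chain of pseudometrics is a pseudometric. A directed colimit of spaces is the metric quotient of the colimit of sets, with distances given by infima over the diagram.

A *context* is a space $M$ of cardinality $<\max(\lambda,\kappa)$ whose metric is generated by fewer than $\kappa$ steps. We use the following immediate facts.

* Discrete spaces of cardinality $<\lambda$ are contexts. For $\kappa=1$ there are no others.
* For $\kappa\ge\lambda$, all spaces of cardinality $<\kappa$ are contexts.
* If $M$ is a context, so is $M+1$.
* A context has fewer than $\kappa$ components with more than one point.

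The hypotheses of an equation generate a pseudometric on its variables. Passing to the metric quotient, we may write the equations of a $(\lambda,\kappa)$-variety as $M\vdash s=_\varepsilon t$, with $M$ a context. This means that $d(s,t)\le\varepsilon$ under every nonexpanding interpretation of $M$.

The free algebra $TX$ of a variety $\mathcal V$ is obtained as usual. On terms over $|X|$, take the supremum of the distances under all nonexpanding interpretations of $X$ in members of $\mathcal V$, and pass to the metric quotient. The monad $T$ is enriched because term operations are nonexpanding. It is $\lambda$-ary because each term has fewer than $\lambda$ variables. We write $\bar s\in T|X|$ for the value of a term $s$ over $|X|$. For any monad, $f^*=\mu\circ Tf$ denotes the Kleisli extension of $f\colon Y\to TZ$.

**Lemma 1.** *The category of $(\lambda,\kappa)$-varieties and concrete functors is dually equivalent to that of $(\lambda,\kappa)$-basic monads and monad morphisms.*

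*Proof.* This is the standard argument. Let $T$ be the monad of $\mathcal V$. On an Eilenberg–Moore algebra $(B,b)$, interpret an $n$-ary symbol $\sigma$ by $f\mapsto b(Tf(\bar\sigma))$, for $f\colon n\to B$. These operations are nonexpanding and are preserved by $T$-homomorphisms. For algebras coming from $\mathcal V$ they are the original operations.

The map $b\colon TB\to B$ is then a homomorphism with nonexpanding section $\eta_B$. So $B\in\mathcal V$, and $b$ is the homomorphic extension of $\mathrm{id}_B$. Hence the comparison functor is a concrete isomorphism. Finally, concrete functors between Eilenberg–Moore categories correspond bijectively and contravariantly to monad morphisms [BW, Theorem 3.6.3]. ∎

## 3. Depth and the proof of Theorem A

### Local functors

Let $F$ be $\lambda$-ary. Then $Fi_X\colon F|X|\to FX$ is surjective. Let $d^X$ be the pseudometric on the set $F|X|$ pulled back along this map, so that $FX$ is its metric quotient. For a function $f$, write $f_*$ for $F$ applied to $f$ as a map of discrete spaces.

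We will use the following fact.

**(R)** Every subset of $|X|$ of size $<\lambda$ lies in the image of a split injection $j\colon n\to|X|$ with $n<\lambda$. The map $j_*$ is then an isometric embedding. Any two elements of $F|X|$ lie in the image of such a $j_*$.

For a pseudometric space $Y$, let $\ell^Y$ be the pseudometric on the set $F|Y|$ generated by two kinds of steps:

* **(a)** $(f_*w,g_*w)$, of cost $\sup_i d(fi,gi)$, where $n<\lambda$, $w\in Fn$ and $f,g\colon n\to Y$;
* **(b)** $(f_*s,f_*t)$, of cost $d^M(s,t)$, where $M$ is a context, $s,t\in F|M|$ and $f\colon M\to Y$ is nonexpanding.

If $h\colon Y\to Y'$ is nonexpanding, then $h_*$ is nonexpanding from $\ell^Y$ to $\ell^{Y'}$. For a metric space $X$, enrichment and functoriality give $d^X\le\ell^X$. Equality holds when $X$ is a context.

Call $F$ *local* if it is $\lambda$-ary and $\ell^X=d^X$ for all $X$.

**Lemma 2.** *For $\kappa=1$, a functor is local if and only if it is strongly $\lambda$-accessible, that is, the enriched left Kan extension of its restriction to discrete spaces of size $<\lambda$.*

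*Proof.* The Kan extension is $LX=\int^{n}[n,X]\otimes Fn$. A map $LX\to Z$ is a family of nonexpanding maps $\varphi_f\colon Fn\to Z$, indexed by $f\colon n\to X$, such that
$$\varphi_{fh}=\varphi_f\circ Fh,\qquad d(\varphi_f,\varphi_g)\le d(f,g).$$
The universal family is jointly surjective. So $F$ is $\lambda$-ary if the canonical map $L\to F$ is invertible.

Now let $F$ be $\lambda$-ary. The formula $\varphi(f_*w)=\varphi_f(w)$ defines a function on $F|X|$. Indeed, if $f_*w=g_*w'$, use (R) to write $f=jf'$ and $g=jg'$. Then $f'_*w=g'_*w'$, and applying $\varphi_j$ gives $\varphi_f(w)=\varphi_g(w')$.

The metric conditions on the family say exactly that $\varphi$ respects the costs in (a) and (b). Thus $LX$ is the metric quotient of $(F|X|,\ell^X)$. So $LX\to FX$ is invertible exactly when $\ell^X=d^X$. ∎

### The sequence of a monad

Let $T$ be a $\lambda$-ary monad. Fix $X$, and let $A$ be the underlying set of $T|X|$. For a pseudometric $p$ on $A$, let $\Gamma p$ be the pseudometric obtained by pushing $\ell^{(A,p)}$ forward along the multiplication. Explicitly, $\Gamma p$ is generated by these steps:

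* **(A)** $(f^*w,g^*w)$, of cost $\sup_i p(fi,gi)$, where $n<\lambda$, $w\in Tn$ and $f,g\colon n\to A$;
* **(B)** $(f^*s,f^*t)$, of cost $d^M(s,t)$, where $M$ is a context, $s,t\in T|M|$ and $f\colon M\to(A,p)$ is nonexpanding.

In (B), $f^*$ is the Kleisli extension of $f\colon|M|\to T|X|$. The operator $\Gamma$ is monotone. Taking $w=\eta(0)\in T1$ shows that $\Gamma p\le p$. Put
$$p_1^X=\ell^X,\qquad p^X_{\alpha+1}=\Gamma p^X_\alpha,\qquad p^X_\alpha=\inf_{\beta<\alpha}p^X_\beta\quad\text{for limit }\alpha .$$

**Definition.** The *depth* of $T$, relative to $(\lambda,\kappa)$, is the least ordinal $\alpha\ge1$ such that $p_\alpha^X=d^X$ for all $X$, if one exists.

Thus depth $1$ means local. Call a pseudometric $r$ on $A$ *closed* if $\Gamma r=r$. Equivalently, $r$ is bounded by the cost on all steps (A) and (B) formed with $p=r$.

**Lemma 3.** *If $r$ is closed and $r(\eta x,\eta y)\le d(x,y)$ for all $x,y\in X$, then $r\le p^X_\alpha$ for all $\alpha$. In particular, $d^X\le p_\alpha^X$.*

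*Proof.* Since $f_*=(\eta f)^*$, the pseudometric $r$ respects the costs in (a) and (b). So $r\le p_1^X$, and monotonicity of $\Gamma$ gives the first claim by induction.

It remains to see that $d^X$ is closed. For nonexpanding $f\colon M\to(A,d^X)$, the map $\tilde f=Ti_X\circ f\colon M\to TX$ is nonexpanding, and $Ti_X\circ f^*=\tilde f^{\,*}\circ Ti_M$. This gives the bound in (B). Together with enrichment, it also gives the bound in (A). ∎

### Proof of Theorem A

**Step 1: $p_\theta$ is closed.** First let $\theta$ be uncountable, and hence regular. A nonincreasing $\theta$-sequence in $[0,\infty]$ is eventually constant. A step formed with $p_\theta$ depends on fewer than $\theta$ values of $p_\theta$. It is therefore a step of the same cost for some $p_\alpha$ with $\alpha<\theta$. That cost bounds $p_{\alpha+1}$, and hence $p_\theta$, on the step.

If $(\lambda,\kappa)=(\aleph_0,1)$, the steps (B) do not depend on $p$. The cost in (A) is a finite maximum, which commutes with decreasing infima. So $p_\omega$ is closed.

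**Step 2: a basic monad has depth at most $\theta$.** Let $T$ be the monad of $\mathcal V$, and let $q\colon(A,p_\theta)\to B$ be the metric quotient. By (A), the operations of $A$ are nonexpanding for $p_\theta$. So $B$ is a quantitative algebra and $q$ is a homomorphism.

Let $M\vdash s=_\varepsilon t$ be an axiom. It holds in $TM$, so $d^M(\bar s,\bar t)\le\varepsilon$. Every nonexpanding map $M\to B$ lifts to a nonexpanding map $M\to(A,p_\theta)$. By (B), the axiom holds in $B$. Thus $B\in\mathcal V$.

By (a), the map $q\eta\colon X\to B$ is nonexpanding. Its homomorphic extension $k\colon TX\to B$ satisfies $k\circ Ti_X=q$. Hence $p_\theta\le d^X$, and Lemma 3 gives equality.

**Step 3: a $\lambda$-ary monad with a depth is basic.** Take the elements of $Tn$ as $n$-ary symbols, for $n<\lambda$. Each $TY$ is a quantitative algebra under $w(f)=f^*w$. It is generated by $\eta[Y]$, and all Kleisli extensions are homomorphisms.

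Let $\mathcal V$ be presented by all equations $M\vdash s=_\varepsilon t$ that hold in every $TY$, where $M$ ranges over a set of representatives of the contexts. These include
$$M\vdash s=_\varepsilon t\qquad\text{whenever }d^M(\bar s,\bar t)\le\varepsilon. \tag{1}$$

Let $B\in\mathcal V$, and let $h\colon X\to B$ be nonexpanding. By (R), two terms with the same value in $T|X|$ already have the same value in some $Tn$. By (1), they have the same value in $B$. So $h$ extends to an operation-preserving function $\hat h\colon A\to B$.

Put $r(u,v)=d(\hat hu,\hat hv)$. It respects (A) because the operations of $B$ are nonexpanding. It respects (B) by (1), applied to the interpretation $\hat hf\colon M\to B$. Thus $r$ is closed.

Since $T$ has a depth, Lemma 3 gives $r\le d^X$. So $\hat h$ descends to a nonexpanding homomorphism $TX\to B$ extending $h$. It is unique because $\eta[X]$ generates $TX$. Therefore $TX$ is free in $\mathcal V$, and Kleisli extensions are the homomorphic extensions. Hence $T$ is the monad of $\mathcal V$.

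Lemmas 1 and 2 give the remaining assertions. ∎

## 4. Two monads on one endofunctor

The next result shows that locality is the only possible functorial characterization.

**Proposition 4.** *Let $T$ be a $(\lambda,\kappa)$-basic monad. The endofunctor*
$$X\longmapsto X+T(X+1)$$
*carries two monad structures $\hat T$ and $S$, both with the left injection as unit, such that:*

1. *$\hat T$ is $(\lambda,\kappa)$-basic;*
2. *if $S$ is $(\lambda,\kappa)$-basic, then $T$ is local.*

*Proof.* Write $\bot$ for the added point of $X+1$.

**The monad $\hat T$.** Let $T$ be the monad of $\mathcal V$. Add a unary symbol $\pi$ and a constant $\bot$ to the signature. Let $\hat{\mathcal V}$ have the axioms
$$\pi\pi x=\pi x,\qquad \pi\bot=\bot,\qquad \sigma(x_i)_i=\sigma(\pi x_i)_i=\pi\sigma(x_i)_i$$
for all old symbols $\sigma$, together with $M\vdash\pi s=_\varepsilon\pi t$ for each axiom $M\vdash s=_\varepsilon t$ of $\mathcal V$.

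An algebra of $\hat{\mathcal V}$ is precisely a space $B$ with a nonexpanding retraction $\pi$ onto a subspace $B_0$ that is a $\mathcal V$-algebra with a distinguished point. The old operations on $B$ first apply $\pi$ to their arguments.

The free such algebra on $X$ is $X+T(X+1)$, with $\pi x=\eta x$ for $x\in X$. Indeed, a map $h\colon X\to B$ extends uniquely, using the $\mathcal V$-homomorphism $T(X+1)\to B_0$ induced by $[\pi h,\bot]$. This gives $\hat T$, which acts on maps by $h\mapsto h+T(h+1)$.

**The monad $S$.** Put $SX=X+T(X+1)$. Let $k_X\colon SX\to X+1$ collapse the second summand to $\bot$. For $f\colon X\to SY$, define
$$f^\circ=[k_Yf,\bot]\colon X+1\to Y+1,\qquad f^\dagger=[f,\ \mathrm{inr}\circ Tf^\circ]\colon SX\to SY .$$
Clearly $\mathrm{inl}^\dagger=\mathrm{id}$ and $f^\dagger\circ\mathrm{inl}=f$. For $g\colon Y\to SZ$ we have $k_Zg^\dagger=g^\circ k_Y$. Hence $(g^\dagger f)^\circ=g^\circ f^\circ$, and so $(g^\dagger f)^\dagger=g^\dagger f^\dagger$. Thus $(-)^\dagger$ is the Kleisli extension of a monad. It also acts on maps by $h\mapsto h+T(h+1)$.

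Suppose $S$ is basic. On $S|X|=|X|+T(|X|+1)$, let $r$ be the coproduct of the metric of $X$ and the pseudometric $\ell_T^{X+1}$. The collapse map $(S|X|,r)\to X+1$ is nonexpanding. We check that $r$ is closed for $S$.

* In a step (A), the bound is immediate if $w$ lies in the first summand of $Sn$. Otherwise the step is $(f^\circ_*w,g^\circ_*w)$. This is a step (a) for $\ell_T^{X+1}$, of no greater cost.
* In a step (B) of finite cost, $s$ and $t$ lie in the same summand of $S|M|$. For the first summand, the bound holds because $f$ is nonexpanding. For the second, the step is a step (b) for $\ell_T^{X+1}$ of the same cost, given by $f^\circ\colon M+1\to X+1$.

Lemma 3 and Theorem A give $r\le d_S^X$. On the second summand this says that $\ell_T^{X+1}\le d_T^{X+1}$.

If $X$ is nonempty, the inclusion $j\colon X\to X+1$ has a retraction. Therefore
$$\ell_T^X(u,v)\le\ell_T^{X+1}(j_*u,j_*v)\le d_T^{X+1}(j_*u,j_*v)\le d_T^X(u,v).$$
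The empty space is a context, so equality holds there too. Hence $T$ is local. ∎

**Corollary 5.** *The class of $(\lambda,\kappa)$-basic monads is functorial if and only if all its members are local.*

*Proof.* Local monads are basic by Theorem A, and locality is a property of the endofunctor. Conversely, a nonlocal basic monad yields the pair in Proposition 4. ∎

## 5. Proof of Theorem B

By Proposition 4 and Corollary 5, we must decide when every basic monad is local.

### The three positive cases

**Case $\kappa\ge\max(\lambda,\aleph_1)$.** In a $\kappa$-directed colimit the infima defining distances are attained. Every map into the colimit from a space of size $<\kappa$ factors through a stage. So a $(\lambda,\kappa)$-variety is closed under these colimits, computed in spaces, and its monad is $\kappa$-accessible.

Any $\lambda$-ary, $\kappa$-accessible functor $T$ is local. Indeed, $X$ is the $\kappa$-directed colimit of its subspaces $M$ of size $<\kappa$. Any $u,v\in T|X|$ therefore come from a pair in some $T|M|$ whose $d^M$-distance is $d^X(u,v)$. This is a step (b).

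**Case $\oplus=\max$, $\kappa=1$.** By Theorem A it suffices to show that $\ell=\ell^X$ is closed. Fix $0<\varepsilon<\infty$. The closed $\varepsilon$-balls partition $X$. Let $c\colon|X|\to|X|$ send each point to a chosen representative of its ball. Write $u\approx v$ if $c_*u$ and $c_*v$ have distance at most $\varepsilon$ in the space $T|X|$. Then
$$\ell(u,v)<\varepsilon\ \Longrightarrow\ u\approx v\ \Longrightarrow\ \ell(u,v)\le\varepsilon .$$
The first implication holds because $\approx$ is an equivalence relation containing all steps (a) and (b) of cost at most $\varepsilon$. For the second, use the chain $u,c_*u,c_*v,v$. Its outer steps have type (a), and its middle step has type (b) by (R).

Since $c_*f^*=(c_*f)^*$ and $T$ is enriched, every step (A) or (B) for $\ell$ of cost $<\varepsilon$ lies in $\approx$. As $\varepsilon$ is arbitrary, $\ell$ is closed.

**Case $\oplus=\max$, $\kappa=\lambda=\aleph_0$.** Every nonempty finite subspace $M\subseteq X$ is a retract. To see this, order $M$ and send each point to its first nearest point in $M$. If $d(x,y)<d(x,M)$, then $x$ and $y$ have the same distances to all points of $M$, and hence the same image. Otherwise both are within $d(x,y)$ of their images, and the ultrametric inequality applies.

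So $TM\to TX$ is an isometric embedding. Every pair $u,v\in T|X|$ is therefore a step (b) of cost $d^X(u,v)$.

### The three negative cases

If $\oplus\neq\max$, there is an $e\in(0,\infty)$ with $e\oplus e>e$, since otherwise monotonicity gives $a\oplus b\le\max(a,b)$. Fix such an $e$ in that case. The following cases cover all remaining parameters.

**Case $\oplus\ne\max$, $\kappa=1$.** We use a variant of the examples in [A26, MGR]. Take one binary operation and two constants, with the axiom $c_0=_ec_1$. The free algebra consists of binary trees with leaves in $\{c_0,c_1\}+X$. Trees of the same shape have the maximum of their leaf distances as distance. Other distances are $\infty$.

Let $X=\{x,y\}$ with $d(x,y)=e$. The four elements $c_a\cdot z$, for $a\in\{0,1\}$ and $z\in X$, form a component with all nonzero distances $e$. A step (a) of finite cost cannot change the constant. A step (b) of finite cost cannot change the variable. Hence
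$$\ell^X(c_0\cdot x,\ c_1\cdot y)\ge e\oplus e>e=d^X(c_0\cdot x,\ c_1\cdot y).$$

**Case $1<\kappa<\lambda$, any $\oplus$.** Take a $\kappa$-ary symbol $h$, a binary symbol $g$ and a constant $\bot$, with the axiom
$$x=_1y\ \vdash\ g(x,y)=\bot .$$
Let $X=\coprod_{i<\kappa}\{x_i,y_i\}$ with $d(x_i,y_i)=1$. Put $u=g(h(\vec x),h(\vec y))\in T|X|$. Then $d^X(u,\bot)=0$. We show that $\ell^X(u,\bot)\ge1$.

For a space $N$, let $P_N\subseteq N^\kappa\times N^\kappa$ consist of the pairs $(a,b)$ such that, for some $i$, the points $a_i,b_i$ lie in different components. Put
$$B_N=N+N^\kappa+P_N+\{\bot\}.$$
Let $h$ send a tuple from the first summand to the corresponding point of the second. Let $g$ send a pair from the second summand to the corresponding point of $P_N$, if the pair belongs to $P_N$. Let all other values be $\bot$.

These operations are nonexpanding, because the defining cases are unchanged when arguments move a finite distance. The axiom holds in $B_N$. Moreover, the only term over $|N|$ with value $(a,b)\in P_N$ is $g(h(a),h(b))$. Taking $N=|X|$ shows that $u$ is represented by only one term. In particular, $u\ne\bot$ in $T|X|$.

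Steps (a) of cost $<1$ are trivial. Consider a step (b) of cost $<1$, given by $f\colon M\to X$ and $s,t\in T|M|$ with $f_*s=u$. Then $s=g(h(a),h(b))$, where $fa_i=x_i$ and $fb_i=y_i$.

If $a_i,b_i$ were in the same component for every $i$, then $M$ would have at least $\kappa$ components with more than one point. So $(a,b)\in P_M$. Evaluation in $B_M$ now shows that $t=g(h(a'),h(b'))$, with $(a',b')$ at distance $<1$ from $(a,b)$. Hence $fa'=fa$ and $fb'=fb$, so $f_*t=u$.

No step of cost $<1$ leaves $u$. Thus $\ell^X(u,\bot)\ge1$.

**Case $\oplus\ne\max$, $\kappa=\lambda=\aleph_0$.** Take the empty signature and the axiom $x=_ey\vdash x=y$. Its models are the quasi-discrete spaces of [R21], in which all nonzero distances exceed $e$. Let $Q$ be its monad, with unit $q$. It is the identity on discrete spaces.

We adapt an example from [A22; ADV, §8]. Choose $e_k\to e$ with $e<e_k\le e\oplus e$. Let
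$$Y=\{a,b_1,b_2,\dots\},\qquad d(b_j,b_k)=e\ \ (j\ne k),\qquad d(a,b_k)=e_k .$$
In $QY$ all the $b_k$ are identified. Their common image is within $e$ of $qa$, so $QY$ is a point.

Let $r$ be the pseudometric that is $0$ between the $b_k$ and $e$ between $a$ and each $b_k$. It respects (a), since $r\le d$.

Now let $f\colon M\to Y$ be nonexpanding with $M$ finite. Collapsing the $b_k$ gives a nonexpanding map from $M$ to a two-point space with some distance $e'>e$. That space is quasi-discrete, so the map factors through $QM$. Thus $r$ respects (b). Consequently
$$\ell^Y(a,b_1)\ge e>0=d^Y(a,b_1).$$

### Complete spaces

Take $\oplus=+$, $e=1$ and $e_k=1+1/k$. Apply Proposition 4 to $Q$. The common endofunctor is $X+QX+\{\bot\}$. It preserves completeness, because $QX$ is uniformly discrete. So both monads restrict to $\mathbf{CMet}$. The restriction of $\hat Q$ is the monad of the complete algebras in the $\omega$-basic variety $\hat{\mathcal V}$.

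Suppose the restriction of $S$ were the monad of an $\omega$-basic variety $\mathcal U$ of complete algebras. Define $\tau\colon SX\to SX$ by $\tau x=qx$ on $X$, and $\tau=\bot$ elsewhere. Kleisli extensions preserve $\tau$ and $\bot$. For finite discrete $n$, every element of $Sn$ has one of the forms $x_i$, $\tau x_i$, $\bot$. So each operation of $\mathcal U$ acts on all free algebras as one fixed term of this form.

Let $B=Y+\{0,1\}+\{\bot\}$, with $d(0,1)=1$. Put $\tau a=0$, $\tau b_k=1$, and $\tau=\bot$ elsewhere. Interpret the operations of $\mathcal U$ by the same terms. This makes $B$ a complete quantitative algebra.

For finite $M$ and nonexpanding $f\colon M\to B$, the map $\tau f$ remains nonexpanding when $d(0,1)$ is slightly increased. So it factors through $QM$. Hence $f$ extends to a nonexpanding map $\hat f\colon SM\to B$ preserving $\tau$ and $\bot$, which is therefore a homomorphism. Each axiom of $\mathcal U$ with context $M$ holds in $SM$, and these extensions show that it holds in $B$. Thus $B\in\mathcal U$.

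The inclusion $Y\to B$ now extends to a homomorphism $k\colon SY\to B$. For each point $y\colon1\to Y$, uniqueness of extensions gives $k\circ Sy=\hat y$. Hence $k(qy)=\tau y$. But $qa=qb_1$ and $\tau a\ne\tau b_1$, a contradiction. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

From now on, $\oplus=+$.

### Part 1: every depth up to $\omega$ occurs

Let $\mathcal W_\omega$ be Adámek's variety [A26] with two binary operations satisfying $x\circ_0y=_1x\circ_1y$. For $1\le n<\omega$, obtain $\mathcal W_n$ by adding an absorbing constant $\bot$ and equating all terms of height $>n$ with $\bot$. Variables have height $0$. We prove that $\mathcal W_n$ has depth $n$ for every $1\le n\le\omega$.

The free algebra on $X$ consists of the terms in $\circ_0,\circ_1$ of height at most $n$, together with an isolated point $\bot$ when $n$ is finite. Regard terms as binary trees with internal nodes labelled $0$ or $1$. Trees of different shapes are at distance $\infty$. Otherwise the metric extends that of $X$ by
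$$d(s\circ_at,\ s'\circ_bt')=|a-b|+\max\{d(s,s'),d(t,t')\}. \tag{2}$$
This algebra satisfies the axioms. Induction on terms shows that evaluation in any model is nonexpanding, so it is free.

*Upper bound.* We have $p_k=d$ on terms of height at most $k$. For $k=1$, use a step (a) followed by a step (b). Inductively, realize (2) by a step (A) changing the two arguments, followed by a step (B) changing the root label. Thus the depth is at most $n$.

*Lower bound.* Let $X=\coprod_{j\ge0}\{x_j,y_j\}$, where $d(x_0,y_0)=1$ and $d(x_j,y_j)=j$ for $j\ge1$. For finite $j\le n$, define
$$s_0=x_0,\quad t_0=y_0,\qquad s_j=s_{j-1}\circ_0x_j,\quad t_j=t_{j-1}\circ_1y_j .$$
Then $d(s_j,t_j)=j+1$.

For terms $u,v$ at finite distance and a node $\nu$ of their common shape, let $u|_\nu$ and $v|_\nu$ be the subterms at $\nu$. Put
$$D_\nu(u,v)=\#\{\text{proper ancestors of }\nu\text{ with different labels in }u,v\}+d(u|_\nu,v|_\nu).$$
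On each component, $D_\nu$ is a sum of two pseudometrics, and $D_\nu\le d$ by (2). Call $(u,v)$ *$j$-critical* if, for some $\nu$,
$$\{u|_\nu,v|_\nu\}=\{s_j,t_j\}\quad\text{and}\quad D_\nu(u,v)=d(u,v).$$

**Claim.** If $(u,v)$ is $j$-critical and $1\le k<j$, then $p_k(u,v)>d(u,v)$.

We use induction on $k$. Suppose equality holds. All finite costs are integers, so some chain of generating steps for $p_k$ joins $u$ to $v$ with total cost $d(u,v)$.

Let $\nu'$ and $\nu''$ be the left and right children of $\nu$. Since $d(s_{j-1},t_{j-1})=j=d(x_j,y_j)$, we have
$$D_{\nu'}(u,v)=D_{\nu''}(u,v)=d(u,v).$$
On every step, $D_{\nu'}$ and $D_{\nu''}$ are at most $d$, which is at most the cost. Summing along the chain forces
$$D_{\nu'}=D_{\nu''}=d=\text{cost}$$
on every step. In particular, each step moves the subterms at $\nu'$ and $\nu''$ by equal distances.

The triangle inequality for $D_{\nu''}$ is an equality along the chain, so the same holds for each of its two summands. The total movement at $\nu''$ is therefore $j$. That leaf takes only the values $x_j,y_j$, so exactly one step $(u',v')$ moves it. This is also the only step that moves the subterm at $\nu'$. Hence $(u',v')$ is $(j-1)$-critical at $\nu'$.

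This step changes a variable. So it has neither type (b) nor type (B): contexts are discrete, and such steps of finite cost change only labels. Since $j\ge2$, it also changes the label at $\nu'$. So it does not have type (a). This settles $k=1$.

For $k\ge2$, the step has type (A), say $(u',v')=(f^*w,g^*w)$. The labels at $\nu'$ differ, so $\nu'$ lies at or below a leaf of $w$. Let $i$ be the variable at that leaf, and let $\xi$ be the node of $fi$ corresponding to $\nu'$. The labels above that leaf agree in $u'$ and $v'$. Thus
$$d(u',v')=D_\xi(fi,gi)\le d(fi,gi)\le p_{k-1}(fi,gi)\le\text{cost}=d(u',v').$$
So $(fi,gi)$ is $(j-1)$-critical and $p_{k-1}(fi,gi)=d(fi,gi)$. This contradicts the induction hypothesis and proves the claim.

The pair $(s_j,t_j)$ is $j$-critical, so the depth is at least $j$ for every finite $j\le n$. It therefore equals $n$. By Theorem A, no depth above $\omega$ occurs.

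### Part 2: depth $\omega_1$

Take the monad $Q$ of §5 with $e=1$. Here $Q|X|=|X|$, and if we put $p_0=d$ then $p_1=\Gamma p_0$.

We define a metric on $X=\omega_1$. Write each $\gamma>0$ as $\beta+\omega^\zeta$ by splitting off the last term of its Cantor normal form, written with repeated terms in place of coefficients.

* If $\zeta=0$, put $d(\beta,\gamma)=1$.
* Otherwise choose $\beta\le\gamma_1<\gamma_2<\cdots$ with supremum $\gamma$, and put $d(\gamma_k,\gamma)=1+1/k$.

Give all other distinct pairs distance $2$. All nonzero distances lie in $[1,2]$, so this is a metric. By transfinite induction $QX$ is a point: the image of $\gamma$ is within $1$ of the common image of its predecessors.

For $\alpha<\omega_1$, call the intervals $[\omega^\alpha\xi,\ \omega^\alpha(\xi+1))$ the *$\alpha$-blocks*. Let $r_\alpha(x,y)$ be the infimum of the distances between the block of $x$ and the block of $y$. Its values between distinct blocks lie in $[1,2]$, so it is a pseudometric. Also $r_0=d$, and $r_\alpha$ decreases with $\alpha$.

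Suppose two $\alpha$-blocks $C'<C$ have distance $1$. If $\gamma\in C$ is not the least element of $C$, its associated $\beta$ lies in $C$, so $\gamma$ is at distance $2$ from $C'$. For $\gamma=\min C$, the block $C'$ must therefore contain the immediate predecessor of $\gamma$ or infinitely many $\gamma_k$. Thus $C'$ and $C$ are consecutive, and lie in one $(\alpha+1)$-block.

We claim that $r_{\alpha+1}\le\Gamma r_\alpha$. The bound for (A) follows from $r_{\alpha+1}\le r_\alpha$. For (B), let $f\colon M\to(X,r_\alpha)$ be nonexpanding with $M$ finite. By the preceding paragraph, there is a $c\in(1,2]$ such that $r_\alpha(fs,ft)\ge c$ whenever $fs,ft$ lie in different $(\alpha+1)$-blocks.

Give distinct $(\alpha+1)$-blocks the distance $\max(r_{\alpha+1},c)$. This is a quasi-discrete space, and $f$ induces a nonexpanding map from $M$ into it. That map factors through $QM$. So $r_{\alpha+1}(fs,ft)\le d^M(s,t)$, proving the claim.

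By induction, $r_\alpha\le p_\alpha$ for all $\alpha<\omega_1$. Hence $p_\alpha(0,\omega^\alpha)\ge1$, whereas $d^X=0$. By Theorem A, the depth of $Q$ is exactly $\omega_1$.

### Part 3: one ordinary equation

Take a binary operation and a constant $0$, with the axiom $x\cdot x=0$, and let $(\lambda,\kappa)=(\aleph_0,1)$. The free algebra on a set is discrete. It consists of the terms with no subterm $t\cdot t$. The product of two such terms is $0$ if they are equal, and their formal product otherwise.

Let $X=\{a,a'\}+\{b,b'\}+\{c,c'\}$, with distances $1,1,2$ in the three summands. Put $u=(aa')c$ and $v=(bb')c'$. Since $aa=bb$, we have $d^X(aa',bb')\le2$. Hence $d^X(u,v)\le2$.

Steps (b) of finite cost are trivial. If $\ell^X(u,v)\le2$, then $u$ and $v$ are joined either by steps (a) of cost $1$, or by a single step (a) of finite cost.

In the first case, the substitution $a'\mapsto a$, $b'\mapsto b$ would identify $u$ and $v$. But it sends them to $0c\ne0c'$.

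In the second case, write $u=f_*w$ and $v=g_*w$. The description of the product forces $w=(z_1z_2)z_3$ with variables $z_i$. Then $fz_1=a$ and $gz_1=b$, so the cost is $\infty$.

Thus $\ell^X\neq d^X$. By Lemma 2, the monad is not strongly finitary. ∎

## 7. What Adámek's condition does characterize

Among $\aleph_1$-accessible monads, the condition in Adámek's question describes finitary operations with *countably* many hypotheses.

**Proposition 6.** *A monad on $\mathbf{Met}$ is $(\aleph_0,\aleph_1)$-basic if and only if it is $\aleph_1$-accessible and preserves surjections and directed colimits of split monomorphisms.*

*Proof.* Suppose $T$ has the three properties. A nonempty discrete space is the directed colimit of its nonempty finite subsets, along split monomorphisms. Since $Ti_X$ is surjective, $T$ is $\aleph_0$-ary. By the first case of §5 it is local, and hence basic.

Conversely, let $T$ be the monad of an $(\aleph_0,\aleph_1)$-variety $\mathcal V$. It is $\aleph_1$-accessible by §5. It preserves surjections because it is $\aleph_0$-ary.

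Let $(X_i)$ be a directed diagram of split monomorphisms. The algebras $TX_i$ are linked by isometric embeddings with homomorphic retractions. Their union $C$ is a quantitative algebra. It suffices to show that $C\in\mathcal V$, since $C$ is then free on $\operatorname{colim}X_i$.

Take an axiom $M\vdash s=_\varepsilon t$ and a nonexpanding $f\colon M\to C$. Since $M$ is countable, there is a chain $i_0\le i_1\le\cdots$ with $f[M]\subseteq\bigcup_kTX_{i_k}$. We may assume that $TX_{i_0}$ contains the images of the finitely many variables of $s$ and $t$. Composing successive retractions gives a nonexpanding retraction $r\colon\bigcup_kTX_{i_k}\to TX_{i_0}$. The axiom holds under $rf$, which agrees with $f$ on those variables. So it holds under $f$. ∎

In particular, Adámek's condition is necessary for a monad on $\mathbf{Met}$ to be $\omega$-basic. The monad $S$ built from $Q$ satisfies it, because it has the same endofunctor as $\hat Q$, but $S$ is not $\omega$-basic.
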